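\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry,hyperref}

\def\N{\mathbb N}
\def\Z{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\title{Ubiquity of locally finite oriented trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A digraph is \emph{ubiquitous} if every digraph that contains arbitrarily many disjoint copies of it contains infinitely many. Gut, Krill and Reich determined the ubiquitous orientations of the ray. We extend their theorem to all locally finite oriented trees in which no branch contains two disjoint copies of itself, with no restriction on degrees or growth. We also determine all ubiquitous locally finite out-trees, and we prove an undirected analogue.
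\end{abstract}

\maketitle

\section{Introduction}

A (di)graph $H$ is \emph{ubiquitous} if the presence of $k$ vertex-disjoint copies of $H$ in a (di)graph $G$, for every $k\in\N$, forces infinitely many vertex-disjoint copies of $H$ in $G$. In this paper copies are always sub(di)graphs.

Halin proved that the ray and the double ray are ubiquitous \cite{Halin65,Halin70}. Non-ubiquitous graphs were found by Lake, Woodall and Andreae \cite{Lake,Woodall,Andreae77}, and even the comb is one of them \cite{Andreae02}. Most later work therefore concerns weaker containment relations. For instance, with respect to topological minors all trees are ubiquitous \cite{Andreae79,BEEGHPT}.

For digraphs, Gut, Krill and Reich \cite{GKR} proved that an oriented ray is ubiquitous if and only if almost all (that is, all but finitely many) of its arcs point the same way. They went on to show that an oriented double ray with at least one turn is ubiquitous if and only if its number of turns is finite and odd \cite{GKR2}. Hamann and Heuer \cite{HH26} reduced the case without turns to one-ended host digraphs. In \cite{GKR} it is proposed to study oriented trees next, beginning with out-trees, and it is pointed out that the problem is unsolved even for undirected trees.

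Among trees there is a new reason for ubiquity. Call a non-empty (di)graph \emph{self-replicating} if it contains two disjoint copies of itself. It then contains infinitely many, so it is ubiquitous. Let $T$ be a tree with a root $r$. The \emph{branch} $T_x$ is the subtree consisting of $x$ and its descendants. An arc is \emph{out-oriented} if it points away from $r$, and \emph{in-oriented} otherwise. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $T$ be a locally finite oriented tree without a self-replicating branch. Then $T$ is ubiquitous if and only if only finitely many of its vertices have degree at least $3$ and either almost all arcs are out-oriented or almost all arcs are in-oriented.
\end{theorem}

A self-replicating locally finite tree has continuum many ends, as one sees by iterating the two copies. So Theorem~\ref{thm:main} applies in particular to every locally finite oriented tree with countably many ends, however fast it grows. For rays it is the theorem of \cite{GKR}.

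For \emph{out-trees}, in which all arcs are out-oriented, we need no hypothesis on the branches. This answers \cite[Problem~1.4]{GKR} for locally finite out-trees and the subdigraph relation.

\begin{theorem}\label{thm:out}
A locally finite out-tree is ubiquitous if and only if it is self-replicating or has only finitely many vertices of degree at least $3$.
\end{theorem}

Our methods also work without orientations.

\begin{theorem}\label{thm:undirected}
A locally finite undirected tree without a self-replicating subtree is ubiquitous if and only if only finitely many of its vertices have degree at least $3$.
\end{theorem}

One might hope that in Theorems~\ref{thm:main} and~\ref{thm:undirected} it suffices to assume that the tree itself is not self-replicating. This would classify all locally finite trees, but it is false.

\begin{proposition}\label{prop:example}
There are an oriented and an undirected locally finite tree that are ubiquitous, are not self-replicating and have infinitely many vertices of degree $3$.
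\end{proposition}

The positive results (Section~\ref{sec:pos}) rest on the forked tribes of \cite{GKR} and on Halin's argument. The main work lies in the negative results (Section~\ref{sec:neg}). As in \cite{GKR}, we glue together finite layers of disjoint copies, and our control of shifts along a ray develops an idea used there for rays with long phases. The new ingredient is the notion of a \emph{rare} end. Infinitely many rare ends confine the root of every copy to a bounded region. If there are only finitely many, we choose the gluing according to the monoid of shifts of one of them. Trees consisting essentially of in-rays and out-rays need a separate construction. Other digraphs in which in-rays and out-rays obstruct each other appear in \cite{GKR2} and \cite[Theorem~4.1]{HH24}.

Theorem~\ref{thm:rare} also covers many oriented trees with self-replicating branches, but we do not have a complete classification of these.

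\begin{problem}
Which locally finite oriented trees are ubiquitous among those that have a self-replicating branch but are not self-replicating?
\end{problem}

\section{Preliminaries}

For standard notation see \cite{Diestel}. From now on, a \emph{tree} is locally finite, rooted, and either oriented or undirected. In the undirected case all conditions on orientations are void. Degrees, distances, paths and rays refer to the underlying undirected graph. A \emph{directed ray} is an \emph{out-ray} or an \emph{in-ray}, that is, a ray whose arcs all point away from, or all point towards, its first vertex. We say that $H$ arises from a finite (di)graph $\hat H$ by \emph{attaching} rays if it is the union of $\hat H$ and finitely many disjoint rays, each of which meets $\hat H$ exactly in its first vertex.

An \emph{embedding} is an injective map that preserves edges and their orientations; it need not preserve the root. For trees $A,B$ we write $A\le B$ if some embedding of $A$ in $B$ maps root to root. The ball of radius $L$ around the root of $A$ is denoted by $A^L$, and $A^\infty:=A$.

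\begin{lemma}\label{lem:compact}
Let $A$ and $B$ be trees, and let $a$ be the root of $A$.
\begin{enumerate}[label=(\roman*)]
\item If $A^L\le B$ for all $L\in\N$, then $A\le B$.
\item Every embedding of $A$ in itself that fixes $a$ is an automorphism.
\item Let $Z\subseteq V(A)$ be finite, and suppose that every embedding of $A$ in itself that maps $a$ into $Z$ is an automorphism. Then for every $\rho$ there is $\rho'\geq\rho$ such that every embedding of $A^{\rho'}$ in $A$ that maps $a$ into $Z$ agrees on $A^\rho$ with an automorphism of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (ii), each finite ball $A^L$ is mapped injectively into itself. For (i) and (iii), consider a sequence of embeddings of larger and larger balls, all mapping $a$ into a fixed finite set. By local finiteness, a subsequence converges pointwise to an embedding of $A$. This gives (i), and it shows that there is no such sequence of counterexamples to (iii).
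\end{proof}

An \emph{end} of a tree $T$ is a ray $\omega$ starting in the root, and the \emph{branches of $\omega$} are the $T_x$ with $x\in\omega$. A sequence of vertices \emph{converges} to $\omega$ if every branch of $\omega$ contains almost all its terms. Every sequence of distinct vertices has a convergent subsequence. A branch is \emph{common} if $T$ contains infinitely many disjoint copies of it. An end is \emph{rare} if none of its branches is common, and \emph{straight} if one of its branches is a directed ray.

\begin{lemma}\label{lem:rare}
If a tree $T$ has no self-replicating branch and all its rare ends are straight, then $T$ arises from a finite tree by attaching directed rays.
\end{lemma}

\begin{proof}
Call a branch \emph{simple} if it is finite, common or a directed ray. Let $F$ be the set of vertices that lie in no simple branch. If $F$ were infinite, it would contain an end by K\H{o}nig's lemma, and this end would be rare and not straight. So $F$ is finite, and the finitely many components of $T-F$ are simple branches.

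Let $\mathcal C$ be the set of those components that are infinite and not directed rays. Each $C\in\mathcal C$ is common, so it has infinitely many disjoint copies avoiding $F$. These lie in members of $\mathcal C$, so some $C'\in\mathcal C$ contains two of them. If $\mathcal C\ne\emptyset$, then iterating $C\mapsto C'$ leads to a cycle and hence to a self-replicating branch. Thus $\mathcal C=\emptyset$.
\end{proof}

An \emph{$H$-tribe} in $G$ is a collection of finite sets, its \emph{layers}, each consisting of disjoint copies of $H$ in $G$, its \emph{members}. It is \emph{thick} if its layers have unbounded size. It is \emph{forked at} $\hat H\subseteq H$ if the copy of $\hat H$ in any member avoids all other members.

\begin{lemma}[{\cite[Lemma~3.3]{GKR}}]\label{lem:fork}
If a digraph contains a thick $H$-tribe and $\hat H\subseteq H$ is finite, then it contains a thick $H$-tribe that is forked at $\hat H$.
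\end{lemma}

The lemma also holds for undirected graphs: replace each edge by two opposite arcs.

\section{Positive results}\label{sec:pos}

The next theorem is proved by Halin's method, in the form used for one ray in \cite[Theorem~3.2]{GKR}.

\begin{theorem}\label{thm:pos}
Let $H$ arise from a finite digraph $\hat H$ by attaching only out-rays or only in-rays, or from a finite undirected graph $\hat H$ by attaching rays. Then $H$ is ubiquitous.
\end{theorem}

\begin{proof}
Finite (di)graphs are ubiquitous by a greedy choice, so let $k\geq1$ be the number of rays. We treat out-rays. The case of in-rays follows by reversing all arcs, and the undirected proof is the same.

Take a thick $H$-tribe that is forked at $\hat H$, and let $G^*$ be the union of the attached rays of all its members. Then $G^*$ meets the copies of $\hat H$ only in the first vertices of these rays, and those have degree $1$ in $G^*$. It therefore suffices to find distinct members $H_1,H_2,\dots$ and disjoint out-rays in $G^*$ starting in all the first vertices of their attached rays.

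Suppose we have found such rays $R_1,\dots,R_n$ for $H_1,\dots,H_\ell$, where $n=k\ell$, and have fixed initial segments $R_ju_j$. We shall add a further member while keeping these segments. Lengthening all fixed segments after each step then gives the required rays in the limit.

Take a layer that has more than $n^2$ members avoiding $\bigcup_jR_ju_j$, and discard its other members. As long as some $R_j$ that is not yet settled meets at most $n$ of the remaining members, call it \emph{settled} and discard those members. Let $J$ index the rays that are never settled. For $j\in J$ choose $c_j$ such that $R_jc_j$ meets exactly $n$ remaining members. We have discarded or met at most $n^2$ members in this process. So some remaining member $H_{\ell+1}$ avoids all $R_jc_j$ with $j\in J$.

Let $S_1,\dots,S_m$ be the attached rays of the other remaining members. Choose $w_i\in S_i$ beyond all vertices that $S_i$ shares with $\bigcup_{j\in J}R_jc_j$. In the finite digraph
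\[
\bigcup_{j\in J}u_jR_jc_j\ \cup\ \bigcup_{i\le m}S_iw_i,
\]
any set of fewer than $|J|$ vertices misses some $u_jR_jc_j$ and also some $S_iw_i$ that meets this path. By Menger's theorem there are $|J|$ disjoint directed paths from $\{u_j:j\in J\}$ to $\{w_1,\dots,w_m\}$. Reroute the rays $R_j$ with $j\in J$ along these paths and then along the tails $w_iS_i$. The new rays, the settled rays and the attached rays of $H_{\ell+1}$ are disjoint.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $B$ be the tree in which every vertex has two children. In the oriented case, orient $B$ away from its root, add a vertex $r$ with an arc to this root, and add two leaves with arcs to $r$. In the undirected case, add a vertex $r$ adjacent to the root of $B$ and to three new leaves. Call the result $T$. As $r$ is the only vertex of in-degree $2$, respectively of degree $4$, the tree $T$ is not self-replicating.

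Take a thick $T$-tribe that is forked at $T-B$, and a maximal set $\mathcal A$ of disjoint members. We may assume that $\mathcal A$ is finite. Let $U$ be the vertex set of $\bigcup\mathcal A$. Every other member meets $U$, but not with its copy of $T-B$. So it contains an edge from a vertex outside $U$ to a vertex in $U$, directed this way. No finite vertex set meets all members of a thick tribe, so there are infinitely many disjoint such edges $u_nx_n$. We may assume that all $x_n$ are non-root vertices of one copy of $B$ in $\bigcup\mathcal A$, and that they converge to an end $\eta$ of this copy.

Choose a child $c_n\notin\eta$ of $x_n$. We obtain a copy of $T$ by taking $x_n$ as $r$ and the branch at $c_n$ as $B$. Its leaves are $u_n$, the parent of $x_n$ and, in the undirected case, the other child of $x_n$. This copy avoids some branch of $\eta$. For large $m$, that branch contains all of the $m$-th copy except $u_m$. Hence infinitely many of these copies are disjoint.
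\end{proof}

\section{Negative results}\label{sec:neg}

The first two subsections prove the following theorem.

\begin{theorem}\label{thm:rare}
Let $T$ be a tree with a rare end that is not straight. If $T$ is oriented or has no self-replicating subtree, then $T$ is not ubiquitous.
\end{theorem}

As in \cite[Section~4]{GKR}, we start from disjoint copies of a tree containing $T$. We call them \emph{members} and arrange them in \emph{layers} of sizes $1,2,3,\dots$. We then identify pairs of vertices from different layers, and call the resulting vertices \emph{glued}. The graph so obtained contains arbitrarily many disjoint copies of $T$.

\subsection{Infinitely many rare ends}

\begin{proposition}\label{prop:infinite}
A tree $T$ with infinitely many rare ends is not ubiquitous.
\end{proposition}

\begin{proof}
Choose five disjoint branches $T_{z_1},\dots,T_{z_5}$ that are not common. Let $F$ be the smallest subtree containing the root $r$ and all $z_i$, and let $d$ be its diameter. As $T$ has infinitely many ends, it has an end $R$ from which rays $R_1,R_2,\dots$ branch off at vertices $y_1,y_2,\dots$, in this order. We may assume that $y_1\neq r$ and that the $y_j$ have pairwise distance greater than $d$. Put $C:=R\cup\bigcup_jR_j$.

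Call $G$ \emph{admissible} if it arises as follows. Choose vertices $x_j\in R_j$ at distance greater than $d$ from $y_j$. Take disjoint copies of $T$, and for each $j$ identify the copies of $x_j$ in at most one pair of them. Let $\pi\colon G\to T$ be the natural projection.

\begin{claim}
There is a finite set $Z\subseteq V(T)$ such that $\pi\varphi(r)\in Z$ for every admissible $G$ and every embedding $\varphi\colon T\to G$.
\end{claim}

\begin{proof}[Proof of the claim]
Otherwise there are embeddings $\varphi_n\colon T\to G_n$ such that $\pi\varphi_n(r)$ converges to an end $\eta$. Let $\Sigma_n\subseteq G_n$ be the union of all copies of $C\cup\eta$. Each component of $G_n-\Sigma_n$ is joined to $\Sigma_n$ by a single edge.

If $\eta\not\subseteq C$, then for large $n$ the tree $\varphi_n(F)$ avoids all copies of the vertex where $\eta$ leaves $C$. The other vertices of degree at least $3$ in $\Sigma_n$ are the glued vertices and the copies of the $y_j$. They have degree at most $4$ in $\Sigma_n$ and pairwise distance greater than $d$. Hence, for large $n$, no subtree of $\varphi_n(F)$ with five leaves lies in $\Sigma_n$.

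If all five trees $\varphi_n(T_{z_i})$ met $\Sigma_n$, then $\Sigma_n$ would contain the image of the subtree of $F$ with leaves $z_1,\dots,z_5$. So there is $i$ such that, for infinitely many $n$, the tree $\varphi_n(T_{z_i})$ avoids $\Sigma_n$. It then projects to a copy of $T_{z_i}$ in a component of $T-(C\cup\eta)$. Since $\pi\varphi_n(z_i)$ converges to $\eta$, infinitely many different components occur. Thus $T_{z_i}$ is common, a contradiction.
\end{proof}

As $T$ itself is admissible, every embedding $f\colon T\to T$ has $f^n(r)\in Z$ for all $n$. Since $f$ is injective, some positive power of $f$ fixes $r$. So $f$ is an automorphism by Lemma~\ref{lem:compact}(ii).

Choose $\delta$ with $Z\subseteq T^\delta$. Let $\rho_0'$ be given by Lemma~\ref{lem:compact}(iii) for $T$, $Z$ and $\rho_0:=\operatorname{dist}(r,y_1)+\delta$. For $j\ge1$ let $\rho_j'$ be given by the same lemma for $T_{y_j}$, $\{y_j\}$ and $\rho_j:=\operatorname{dist}(y_j,y_{j+1})$. Choose $x_j\in R_j$ with
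\[
\operatorname{dist}(y_j,x_j)>\max\{d,\ \rho_0'+\delta,\ \rho_1',\dots,\rho_j'\}.
\]
Take layers of copies of $T$ and enumerate the pairs of members from different layers. Obtain $G$ by identifying the copies of $x_j$ in the $j$-th pair.

Let $\varphi\colon T\to G$ be an embedding. By the claim, $\varphi(r)$ lies in the copy of $Z$ in some member $A$, which we identify with $T$. We show that $\varphi(T)$ contains all the vertices $x_j$ of $A$.

The ball $T^{\rho_0'}$ is mapped into $A$, so $\varphi$ agrees on $T^{\rho_0}$ with an automorphism $\alpha$. Then $\varphi\alpha^{-1}$ fixes $y_1$ and its parent. This proves the case $j=1$ of the following statement: there is an embedding $\psi\colon T_{y_j}\to\varphi(T)$ that fixes $y_j$ and avoids its parent.

Suppose that the statement holds for $j$. The ball of radius $\rho_j'$ in $T_{y_j}$ is mapped into $A_{y_j}$. So, after composing $\psi$ with an automorphism of $T_{y_j}$, we may assume that $\psi$ is the identity on the ball of radius $\rho_j$. Restricting $\psi$ to $T_{y_{j+1}}$ gives the statement for $j+1$. Moreover, let $w$ be the child of $y_j$ on $R_j$. No vertex of $A_w$ other than $x_j$ is glued. Hence $\psi$ maps the ball of radius $\operatorname{dist}(w,x_j)$ in $T_w$ into itself, and therefore onto itself. Thus $x_j\in\varphi(T)$.

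So every copy of $T$ in $G$ contains all glued vertices of some member. Disjoint copies must belong to distinct members of one layer. Hence $G$ does not contain infinitely many disjoint copies of $T$.
\end{proof}

\subsection{Finitely many rare ends}

For ends $\omega,\eta$ of $T$ write $\omega\preceq\eta$ if some branch of $\omega$ embeds in $T$ in such a way that a tail of $\omega$ is mapped onto a tail of $\eta$. Every branch of $\eta$ then contains a copy of a branch of $\omega$. The relation $\preceq$ is a quasi-order. If $\omega\preceq\eta$ and $\omega$ is rare and not straight, then the same holds for $\eta$.

\begin{proof}[Proof of Theorem~\ref{thm:rare}]
By Proposition~\ref{prop:infinite} we may assume that $T$ has only finitely many rare ends. Among those that are not straight, let $\omega$ be $\preceq$-maximal. Then $\Omega:=\{\eta:\omega\preceq\eta\}$ is finite, and $\eta\preceq\omega$ for all $\eta\in\Omega$.

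Choose a branch $H$ of $\omega$ so far out that it contains no tail of another end in $\Omega$, and that the ends $\eta\in\Omega$ have disjoint branches $B_\eta\le H$. Obtain $M$ from $T$ by replacing each $B_\eta$ with a copy of $H$. Then $M$ contains $T$. Let $P=v_0v_1\dots$ be the tail of $\omega$ starting in the root of $H$, and call its $|\Omega|$ copies in $M$ \emph{spines}. Every end of $M$ that does not follow a spine has a branch in common with an end of $T$ outside $\Omega$. Therefore:
\begin{itemize}
\item[$(*)$] every embedding of a branch $H_{v_n}$ in $M$ maps a tail of $P$ into a spine.
\end{itemize}

Let $D_n$ be the component containing $v_n$ after the edges of $P$ are deleted from $H$, rooted in $v_n$. Let $e_n\in\{+,-\}$ record the orientation of $v_nv_{n+1}$; in the undirected case let $e_n$ be constant. For $L\in\N\cup\{\infty\}$ write $n\le_Lm$ if $D_n^L\le D_m^L$ and $e_n=e_m$, and put
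\[
V_L:=\{c\in\Z: n\le_Ln+c\text{ for all large }n\}.
\]
Each $V_L$ is an additive submonoid of $\Z$ containing $V_\infty$. Recall that a submonoid of $\Z$ with both positive and negative elements is a subgroup.

\medskip
\noindent\emph{The framework.}
Take layers of copies of $M$. List the pairs of spines from different layers as $(P_i,P_i')_{i\ge1}$, with $P_i$ in the lower layer, so that every pair occurs infinitely often. We obtain $G$ by making one identification for each $i$. We say that the resulting vertex $g_i$ \emph{belongs to} $P_i$ and $P_i'$. It suffices to achieve the following:
\begin{itemize}
\item[$(\dagger)$] every copy of $T$ in $G$ contains almost all $g_i$ that belong to some one spine.
\end{itemize}
Indeed, disjoint copies then yield distinct spines from a single layer, and there are only finitely many of these.

The copy of $v_m$ on a spine has \emph{position} $m$. In Cases 1--3 below we choose integers $0<N_1<N_2<\dots$ and $s_i,t_i\in(N_i,N_{i+1})$. We identify the vertex at position $s_i$ on $P_i$ with the vertex at position $t_i$ on $P_i'$. In each member take the smallest subtree containing all its spines, and give position $0$ to its vertices outside the spines. Let $\Sigma\subseteq G$ be the union of these subtrees.

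Given an embedding $\varphi\colon T\to G$, let $w_n:=\varphi(v_n)$ and $W:=\varphi(P)$. We think of $W$ as visiting $w_n$ at \emph{time} $n$. Each component of $G-\Sigma$ lies in a member and is joined to $\Sigma$ by a single edge. So by $(*)$ the ray $W$ has a tail in $\Sigma$, and we only consider this tail. In Cases 1--3 we show that $W$ has a tail in a spine, which gives $(\dagger)$. We use two observations.

First, let $\mu_i$ be the number of vertices of position at most $N_i$ that one member contributes to $\Sigma$, and put $K_i:=i+i\mu_i\ge N_i$. A path in $\Sigma$ with all positions at most $N_i$ contains at most $i-1$ glued vertices, so it has at most $i\mu_i$ vertices. Hence, for large $i$, the ray $W$ first reaches position $N_i$ at a time at most $K_i$.

Second, suppose that $w_{n-1},w_n,w_{n+1}$ lie consecutively on a spine, where $w_n$ has position $m$ and is not glued. Then $D_n\le D_m$. If $W$ runs forwards there, we also have $e_n=e_m$, and we call $m-n$ the \emph{shift} of $W$. Say that an interval $(a,b)$ \emph{refutes} $c$ if it contains some $m\geq c$ with $m-c\not\le_Lm$. Then $W$ cannot run forwards with shift $c$ from position $a$ to position $b$ along a stretch of a spine without glued inner vertices. If $c\notin V_L$, then $(a,b)$ refutes $c$ for all sufficiently large $b$.

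\medskip
\noindent\textbf{Case 1:} \emph{$V_L$ is a proper subgroup of $\Z$ for some $L\in\N\cup\{\infty\}$.}

Call $s$ \emph{reflective} if $D^L_{s+2}\le D^L_{s-1}$ and $D^L_{s+3}\le D^L_{s-2}$ and, if $T$ is oriented, also $e_{s+1}\ne e_{s-1}$ and $e_{s+2}\ne e_{s-2}$. Suppose that all large $s$ are reflective. Then $-3,-5\in V_L$ in the undirected case, contrary to $V_L\ne\Z$. In the oriented case $e_{n+2}\ne e_n\ne e_{n+4}$ for all large $n$, which is impossible. So infinitely many $s$ are not reflective.

Given $N_i$, choose a non-reflective $s_i>N_i+4$ so large that, for every $c$ with $|c|\le K_i$:
\begin{itemize}
\item if $c\notin V_L$, then $(N_i,s_i)$ refutes $c$;
\item if $c\in V_L$, then $m\le_Lm-c$ for all $m\ge s_i$.
\end{itemize}
Put $t_i:=s_i+1$. Choose $N_{i+1}$ such that $(t_i,N_{i+1})$ refutes all $c\notin V_L$ with $|c|\le K_i+1$.

Let $i$ be large. After first reaching position $N_i$, the ray $W$ runs forwards along a spine with a shift $c$ satisfying $|c|\le K_i$. It does so until it reaches $g_i$ or position $N_{i+1}$. Suppose that it changes spines at $g_i$. Then $c\in V_L$. If $W$ continues forwards, its new shift is $c\pm1\notin V_L$, which is refuted by $(t_i,N_{i+1})$. So $W$ continues backwards.

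Write $s=s_i$. If $W$ arrived on $P_i$, then $w_{s+j-c}$ has position $s+1-j$ on $P_i'$ for $1\le j\le4$. If it arrived on $P_i'$, then $w_{s+1+j-c}$ has position $s-j$ on $P_i$ for $1\le j\le 3$. In either case
\[
D_{s+2-c}\le D_{s-1}\quad\text{and}\quad D_{s+3-c}\le D_{s-2},
\]
and in the oriented case $e_{s+1-c}\ne e_{s-1}$ and $e_{s+2-c}\ne e_{s-2}$. Since $m\le_Lm-c$ for $m\ge s$, this makes $s$ reflective, a contradiction.

Thus $W$ stays on its spine until it first reaches position $N_{i+1}$. By induction it stays there forever.

\medskip
\noindent\textbf{Case 2:} \emph{$V_\infty$ contains some $p>0$ but no negative number.}

Let $t$ be so large that $m\le_\infty m+p$ for all $m\ge t-p$. We claim that there is $\tau(t)$ such that, for all $n\ge\tau(t)$ and $\varepsilon\in\{1,-1\}$, at least one of the relations
\[
D_{n+j}\le D_{t+\varepsilon j}\qquad(1\le j\le p)
\]
fails. Otherwise they all hold for some fixed $\varepsilon$ and infinitely many $n$ in one residue class modulo $p$. Put $X:=\{t+\varepsilon j:1\le j\le p\}$. Then there is a permutation $\sigma$ of $X$ such that, for each $j\in X$, we have $D_m\le D_{\sigma(j)}$ for infinitely many $m\equiv j\pmod p$. By the choice of $t$, this holds for all $m\ge j$ in that class. In particular $D_j\le D_{\sigma(j)}$, and following the cycles of $\sigma$ gives $D_{\sigma(j)}\le D_j$. Hence $D_{m+p}\le D_j\le D_m$ for all these $m$. So $-p\in V_\infty$, a contradiction.

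Given $N_i$, choose $t_i>N_i+p+1$ so large that $\tau(t_i)$ is defined. Then choose $s_i>t_i+p+\tau(t_i)$ and $N_{i+1}>s_i+\tau(t_i)$. Suppose that $W$ passes from $P_i$ to $P_i'$ at $g_i=w_n$, where $i$ is large. It has just traversed $P_i$ from position $N_i$ or $N_{i+1}$ to position $s_i$, so $n\ge\tau(t_i)$. Its next $p+1$ vertices run along $P_i'$, contradicting the choice of $\tau(t_i)$.

Thus $W$ passes to a higher layer only finitely often. It therefore has a tail in one member, and hence in a spine.

\medskip
From now on assume that neither Case 1 nor Case 2 applies. Then $V_\infty$ contains a negative number $-p$. For finite $L$ we have $D^L_{n+p}\le D^L_n$ for all large $n$. As these trees are finite, they are eventually isomorphic, so $p\in V_L$. Thus $V_L$ is a subgroup, and hence $V_L=\Z$.

It follows that $e_n$ is eventually constant, and that there is a tree $Y$ such that, for each finite $L$, we have $D_n^L\cong Y^L$ for all large $n$. Since $-p\in V_\infty$, Lemma~\ref{lem:compact}(i) gives $Y\le D_n$ for all large $n$. Since $\omega$ is not straight, $Y$ has an edge.

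\medskip
\noindent\textbf{Case 3:} \emph{$T$ is oriented and $V_\infty$ contains no positive number.}

Take $L=\infty$, and choose $N_1$ such that $e_n$ is constant for $n\ge N_1$. Given $N_i$, put $s_i:=N_i+1$ and $t_i:=K_i+2$. Choose $N_{i+1}$ such that $(t_i,N_{i+1})$ refutes all $c$ with $1\le c\le t_i$.

Beyond position $N_1$, the orientations eventually allow $W$ to run along spines only forwards. So, for large $i$, it visits position $N_i$ only once. If it passes from $P_i$ to $P_i'$ at $g_i$, then it does so at a time at most $K_i+1$. Its new shift lies between $1$ and $t_i$ and is refuted. We conclude as in Case 2.

\medskip
\noindent\textbf{Case 4:} \emph{$V_\infty$ contains a positive number, or $T$ is undirected.}

Let $H^*$ be a ray, oriented like a tail of $P$, with a copy of $Y$ rooted at each of its vertices. We claim that $H^*$ does not embed in $Y$. If $V_\infty$ contains a positive number, then $D_n\le Y$ for all large $n$ by Lemma~\ref{lem:compact}(i). So some $H_{v_n}$ embeds in $H^*$, and an embedding of $H^*$ in $Y\le D_n$ would contradict $(*)$. If $T$ is undirected, such an embedding would make $Y$ self-replicating, although $Y$ embeds in $T$.

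We next choose a vertex $x\in Y$ and a number $L'$. If $Y$ has a leaf other than its root, let $x$ be such a leaf and put $L':=0$. Otherwise let $y_0y_1\dots$ be an end of $Y$. Since $H^*$ does not embed along $y_1y_2\dots$, Lemma~\ref{lem:compact}(i) gives $j\ge1$ and $L'$ such that
\begin{equation}\label{eq:block}
y_jy_{j+1}\text{ is not oriented like a tail of }P,\quad\text{or}\quad Y^{L'}\not\le Y_{y_j}-Y_{y_{j+1}}.
\end{equation}
In this case put $x:=y_{j+1}$. Let $d$ be the distance of $x$ from the root, and put $L:=d+L'+1$.

Choose $0<s_1<s_2<\dots$ and isomorphisms $D^L_{s_i}\cong Y^L$. Obtain $g_i$ by identifying the copies of $x$ in the copies of $D_{s_i}$ at $P_i$ and at $P_i'$. Add to $\Sigma$ the two paths of length $d$ from these spines to $g_i$. As before, $W$ has a tail in $\Sigma$.

At late times $W$ cannot visit any $g_i$. If $x$ is a leaf, then $g_i$ has degree $2$ in $G$, whereas $v_n$ has degree at least $3$ for large $n$. Otherwise $W$ would traverse a copy of $y_{j-1}y_jy_{j+1}$ in this order. As $D_n^{L'}\cong Y^{L'}$ for large $n$, this contradicts \eqref{eq:block}.

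So $W$ eventually runs along one spine, with some shift $c$. Let $i$ be large and such that $g_i$ belongs to this spine. Then $\varphi$ maps $D^d_{s_i-c}$ into the copy of $D^d_{s_i}$ at this spine. Both are isomorphic to the finite tree $Y^d$, so the map is onto and $g_i\in\varphi(T)$. This proves $(\dagger)$.
\end{proof}

\subsection{In-rays together with out-rays}

It remains to treat straight ends of opposite directions. Here connectivity plays no role.

\begin{theorem}\label{thm:mixed}
Let $H$ arise from a finite digraph $\hat H$ by attaching directed rays, among them an in-ray and an out-ray. Then $H$ is not ubiquitous.
\end{theorem}

In the host digraph, out-rays will travel along the upper half of a grid and in-rays along its lower half. Rays in the outer rows are repeatedly pushed into a central strip. This strip is planar except for single arcs that are very far apart.

\begin{proof}
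Let $\kappa$ be the number of attached rays and put $h_q:=\kappa q^2$. The $q$-th \emph{band} consists of the integers $y$ with $h_{q-1}<|y|\le h_q$.

\medskip
\noindent\emph{The construction.}
For $n\ge1$ we define words $A(n,n),\dots,A(n,0)$ over $\Z$. Let $A(n,n)$ be empty. Obtain $A(n,q-1)$ from the sequence
\[
h_q,\ -h_q,\ h_q-1,\ -(h_q-1),\ \dots,\ h_{q-1}+1,\ -(h_{q-1}+1)
\]
by inserting $12(h_q+1)$ consecutive copies of $A(n,q)$ at the beginning, at the end, and between any two consecutive terms. For $1\le q<n$, induction gives:
\begin{enumerate}[label=(A\arabic*)]
\item All letters of $A(n,q)$ have absolute value greater than $h_q$. The sequence $h_n,h_n-1,\dots,h_q+1$ and its negative are subsequences of $A(n,q)$.
\item In $A(n,0)$, there are $12(h_q+1)$ consecutive copies of $A(n,q)$ at the beginning, and also immediately after every letter of absolute value at most $h_q$.
\end{enumerate}

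Let $\ell_0\ell_1\dots$ be the concatenation $A(1,0)\,0\,A(2,0)\,0\,A(3,0)\dots$. We regard $\ell_x$ as the label of the \emph{slot} between \emph{columns} $x$ and $x+1$. \emph{Stage} $n$ consists of the columns next to the slots of $A(n,0)$. A column $x$ of stage $n$ has the vertices $(x,y)$ with $|y|\le h_n$, and $y$ is called the \emph{row} of $(x,y)$. We add the following arcs.
\begin{enumerate}[label=(\alph*)]
\item All arcs $(x,y)\to(x,y-1)$.
\item For every vertex $(x,y)$ and every $y'\in\{y,y-1\}$ with $y'\ge1$: the arc $(x,y)\to(x+1,y')$ unless $y'=\ell_x$, and the arc $(x+1,-y')\to(x,-y)$ unless $-y'=\ell_x$.
\item If $\ell_x$ lies in band $q$, one \emph{jump}. It is $(x,-h_{q-1})\to(x+1,\ell_x)$ if $\ell_x>0$, and $(x+1,\ell_x)\to(x,h_{q-1})$ if $\ell_x<0$.
\end{enumerate}
The arcs in (a) and (b), drawn as straight segments, form a plane digraph. Every arc that increases the column has its head in a positive row. Reflecting the rows and reversing all arcs only negates the labels, which preserves (A1) and (A2). So our arguments about out-rays apply symmetrically to in-rays.

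Let $x_q$ be the first column of stage $q$. There are disjoint out-rays starting in the vertices $(x_q,y)$ with $y>0$ in band $q$, defined as follows. They cross each slot $x$ horizontally unless $\ell_x$ is a positive element of band $q$. In that case, the rays in rows above $\ell_x$ cross horizontally, and those in rows $h_{q-1}+2,\dots,\ell_x$ descend diagonally by one row. The ray in row $h_{q-1}+1$ descends column $x$ to row $-h_{q-1}$ and takes the jump. Symmetrically, there are disjoint in-rays whose first vertices are the $(x_q,-y)$. They avoid our out-rays, since in each column at most one of all these rays leaves the rows of band $q$.

For each $q$, add $q$ new copies of $\hat H$. Join them by arcs to the first vertices of suitable distinct rays of band $q$, so as to form $q$ disjoint copies of $H$. This defines the host digraph $G$.

Obtain $G'$ from $G$ by replacing the copies of $\hat H$ with all arcs $(x_q,-y)\to(x_q,y')$, where $y,y'>0$ lie in band $q$. Disjoint directed rays in $G$ yield disjoint directed rays of the same types in $G'$. Suppose for a contradiction that $G'$ contains a family of disjoint rays consisting of in-rays $Q_1,Q_2$ and out-rays $P_1,P_2,\dots$.

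\medskip
\noindent\emph{The central strip.}
Choose $q$ such that the last column $s_0$ of stage $q$ lies to the right of the first vertices of $P_1,P_2,Q_1,Q_2$, and put $h:=h_q$. We work in the columns $x\ge s_0$. A slot $x$ and its jump are \emph{low} if $0<|\ell_x|\le h$.

Let $S$ be the plane digraph formed by the arcs (a) and (b) on the rows $-h,\dots,h$. Let $S^+$ and $S^-$ be the parts of $G'$ above and below $S$. The only arcs between vertices of $S$ that do not belong to $S$ are the low jumps. Arcs enter $S$ only in row $h$ and leave $S$ only from row $-h$. There is no arc from $S^+$ to $S^-$.

An \emph{outer path} is a non-trivial directed path that has no inner vertex in $S$ and uses neither an arc of $S$ nor a low jump. A \emph{block} is an interval of columns whose slots spell three consecutive copies of $A(n,q)$ for some $n>q$. A \emph{gap} is a maximal interval of columns without a low slot. Gaps are finite, and by (A2) each contains $4h+4$ blocks that have no slot in common.

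\begin{claim}\label{cl:outer}
No outer path meets both end columns of a block.
\end{claim}

\begin{proof}[Proof of the claim]
By symmetry, suppose that the path goes from the left end column to the right one. After crossing the first slot it is in $S^+$, and it stays there until its last arc. In $S^+$, columns never decrease and rows never increase. Moreover, an arc of $S^+$ across a slot with label $\ell$ does not end in row $\ell$. By (A1), the middle copy of $A(n,q)$ therefore forces the path successively below the rows $h_n,h_n-1,\dots,h+1$, a contradiction.
\end{proof}

For $s_0\le s<t$, a \emph{right crossing} of $[s,t]$ is a directed path within these columns from a positive row of column $s$ to column $t$. A \emph{left crossing} is a directed path within these columns from column $t$ to a negative row of column $s$. An out-ray whose first vertex is to the left of column $s$ contains a right crossing: take its first visit to column $t$, and start after the last preceding step from column $s-1$ to column $s$. Likewise, such an in-ray contains a left crossing.

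A crossing without low jumps splits into \emph{pieces}, namely maximal subpaths in $S$ and outer paths. A \emph{dive} of a right crossing is a piece in $S$ that is not its last piece. A dive starts in row $h$ or in a positive row of column $s$, and it ends in row $-h$. Its endvertices divide the boundary of the rectangle $[s,t]\times[-h,h]$ into two parts. The \emph{left part} contains the negative rows of column $s$, and the \emph{right part} contains column $t$. By planarity, a path of $S$ in this rectangle that avoids the dive cannot join the two parts.

\begin{claim}\label{cl:dive}
Let $P$ and $Q$ be a right and a left crossing of $[s,t]$ that are disjoint and use no low jump. If a dive of $P$ starts in column $a$ and ends in column $b>a$, then $[a,b]$ contains no block.
\end{claim}

\begin{proof}[Proof of the claim]
Traverse $Q$ backwards. Its pieces in $S$ then start in a negative row of column $s$ or in row $-h$, and they end in row $h$ or in column $t$. If such a piece starts in a column less than $b$, then it starts on the left part. So it ends on the left part, that is, in row $h$ and in a column less than $a$.

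Hence the first piece that ends in a column at least $b$ is an outer path, and it starts in a column at most $a$. Now apply Claim~\ref{cl:outer}.
\end{proof}

\begin{claim}\label{cl:gap}
Every gap has a right crossing in $S\cap(P_1\cup P_2)$ and a left crossing in $S\cap(Q_1\cup Q_2)$.
\end{claim}

\begin{proof}[Proof of the claim]
We use induction on the gaps. By symmetry it suffices to find the right crossing in each step.

For the first gap take crossings $P\subseteq P_1$ and $Q\subseteq Q_1$. Column $s_0$ lies entirely in $S$. If $P$ left $S$, then its first piece would be a dive starting in column $s_0$. The last piece of $Q$ would join the left part of the boundary to row $h$ or to the last column of the gap, both of which lie in the right part. So $P\subseteq S$.

Now let $[s,e]$ and $[e+1,t]$ be consecutive gaps, and let $Q^\circ\subseteq S\cap(Q_1\cup Q_2)$ be a left crossing of $[s,e]$. The only low jump in $[s,t]$ is that of slot $e$, and at most one of our rays uses it. So there are a right crossing $P\subseteq P_1\cup P_2$ and a left crossing $Q\subseteq Q_1\cup Q_2$ of $[s,t]$ that avoid it.

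A dive of $P$ lying within $[s,e]$ would meet $Q^\circ$. So every dive that starts in $[s,e]$ contains one of the $2h+1$ vertices of $S$ in column $e$. Hence there are at most $2h+1$ such dives.

Fix $4h+4$ blocks in $[s,e]$ that have no slot in common, and let $\beta(x)$ count those that end in a column at most $x$. By Claims~\ref{cl:outer} and~\ref{cl:dive}, the value of $\beta$ grows by at most $1$ from the start to the end of any dive or outer piece of $P$. So the $j$-th dive starts in a column with $\beta\le2j-1$, which lies in $[s,e]$ if $j\le2h+2$. Consequently $P$ has at most $2h+1$ dives in total, and at most $2h+2$ outer pieces. After all of these we still have $\beta\le4h+3$.

Thus the last piece of $P$ lies in $S$, starts in $[s,e]$ and ends in column $t$. It contains a right crossing of $[e+1,t]$.
\end{proof}

Finally, choose a gap to the right of the first vertices of $P_1,\dots,P_{2h+2}$. Each of these rays contains a right crossing of the gap. This crossing has no dive, as it avoids the left crossing given by Claim~\ref{cl:gap}. By Claim~\ref{cl:outer} it is not an outer path. So it ends in $S$, in the last column of the gap. There are only $2h+1$ such vertices, a contradiction.
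\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:undirected}]
A tree satisfying the stated condition arises from a finite tree by attaching only out-rays or only in-rays, or by attaching rays in the undirected case. So it is ubiquitous by Theorem~\ref{thm:pos}.

Conversely, let $T$ be ubiquitous. By Theorem~\ref{thm:rare} all its rare ends are straight. By Lemma~\ref{lem:rare} it arises from a finite tree by attaching directed rays. In the oriented case, Theorem~\ref{thm:mixed} shows that these are all out-rays or all in-rays.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:out}]
Self-replicating trees are ubiquitous. By Theorem~\ref{thm:pos}, so are out-trees with finitely many vertices of degree at least $3$. Now let $T$ be an out-tree with root $r$ that is of neither kind.

Suppose first that some embedding $f\colon T\to T$ has $f(r)\ne r$. Since $f(T_x)\subseteq T_{f(x)}$ for all $x$, the vertices $r,f(r),f^2(r),\dots$ are distinct and lie on one end $\omega$. Every branch of $\omega$ contains a copy of $T$. Hence $\omega$ is rare and not straight, and $T$ is not ubiquitous by Theorem~\ref{thm:rare}.

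So we may assume that every embedding of $T$ in itself fixes $r$ and is therefore an automorphism. By K\H{o}nig's lemma, some end contains infinitely many vertices with at least two children. Hence $T$ has disjoint branches $T_{x_1},T_{x_2},\dots$. Take layers of copies of $T$ and enumerate the pairs of members from different layers. Obtain $G$ by identifying, vertex by vertex and arc by arc, the two copies of $T_{x_j}$ in the $j$-th pair.

No arc of $G$ leaves a member, and the projection $\pi\colon G\to T$ is injective on every out-neighbourhood. For any embedding $\varphi\colon T\to G$, the map $\pi\varphi$ is thus a homomorphism of out-trees that is injective on out-neighbourhoods. So it is an embedding, and hence an automorphism. It follows that $\varphi(r)$ is the root of a member and that $\varphi(T)$ is this member. Any two members from different layers meet, so $G$ contains arbitrarily many but not infinitely many disjoint copies of $T$.
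\end{proof}

\end{document}
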